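\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{cex}{Counterexample}
\newcommand{\C}{\mathbb C}
\newcommand{\db}{\bar\partial}
\newcommand{\cA}{\mathcal A}\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}\newcommand{\cR}{\mathcal R}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\inv}{inv}

\title{$\db$-coherent sheaves with infinitely many relations\\ or with bounded measurable connections}
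\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} Pali proved that a sheaf of $C^\infty$-modules with an integrable $(0,1)$-connection comes from a coherent analytic sheaf if it has local resolutions of finite length by free modules of finite rank. We remove both the resolution and the finiteness of the relations: it is enough that the sheaf be locally the cokernel of a smooth family of operators between Banach spaces with finite-dimensional cokernels. With Fr\'echet spaces this is false. We also treat finitely presented sheaves whose connection has only bounded measurable coefficients. Pali's conclusion then holds after a modification. The weakly holomorphic sections form a coherent sheaf, which recovers the sheaf of bounded sections outside codimension three. This codimension is optimal in every finite differentiability class.

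\medskip
\noindent{\bf Keywords:} coherent analytic sheaves, integrable connections, weighted blow-ups.\\
{\bf AMS classification:} 32C35, 32S45, 35N10.

\setcounter{section}{-1}
\section{Introduction}

Koszul and Malgrange \cite{KM} showed that an integrable $(0,1)$-connection makes a smooth vector bundle holomorphic. Pali \cite{Pa} extended this to sheaves of $C^\infty$-modules with finite free resolutions, by lifting the connection to the whole resolution and removing the lift with a Nash--Moser scheme. The later theory of flat superconnections \cite{Bl,CHL,BR,BSW}, including its recent transversely holomorphic version \cite{Ze}, also starts from finite complexes of smooth bundles of finite rank. This is a strong hypothesis: the sheaf of smooth functions is not coherent, so even a finite presentation need not extend to a resolution.

We weaken the hypothesis in two directions. Theorem \ref{smooth} keeps the whole conclusion of Pali's theorem and assumes only a presentation, which may have infinite rank. Theorem \ref{rough} allows connection coefficients in $L^\infty$. There the conclusion must change, as the counterexamples of Section \ref{S1} show.

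Without a resolution, what remains of the connection is an inequality $|\db f_i|\le K\sup_j|f_j|$ for the family of minors of the presentation. Gong and Rosay \cite{GR}, motivated by \cite{Pa}, studied this inequality for one function and asked about finite families. We need it for arbitrary families. In Section \ref{S2} we make such a family principal by blow-ups. The algorithm is that of Abramovich, Temkin and W\l odarczyk \cite{ATW} and of McQuillan \cite{McQ}. What has to be supplied is a substitute for Hironaka's maximal contact and coefficient ideal, since the functions cannot be differentiated repeatedly. On the resulting modification the sheaf has resolutions of length one. Sections \ref{S3} and \ref{S4} descend from there to the original manifold, in the smooth and the bounded case respectively.

\section{$\db$-coherence under weaker hypotheses}\label{S1}

Let $X$ be a complex manifold of dimension $n$ and $\cE$ its sheaf of smooth complex functions. A $(0,1)$-connection on an $\cE$-module $\cG$ is an additive sheaf map $\db:\cG\to\cG\otimes_\cE\cE^{0,1}$ satisfying the Leibniz rule. It is \emph{integrable} if $\db^2=0$. A morphism commuting with the connections is \emph{horizontal}. We first recall the known result.

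\begin{thm}[Pali \cite{Pa}]\label{pali}
Let $\cG$ be an $\cE$-module with an integrable $(0,1)$-connection. Suppose that $\cG$ has, locally, resolutions of finite length by free modules of finite rank. Then $\Ker\db$ is coherent and $(\Ker\db)\otimes_\cO\cE\to\cG$ is a horizontal isomorphism. Conversely, if $\cF$ is coherent, then $\cF\otimes_\cO\cE$ satisfies these hypotheses and the kernel of its connection is $\cF$.
\end{thm}

Such sheaves are called \emph{$\db$-coherent}. Since $\cE$ is faithfully flat over $\cO$ \cite{Ma}, kernels, images and cokernels of horizontal maps between them are $\db$-coherent. By the horseshoe lemma, so is any module with integrable connection which is an extension of two of them.

For a complex Banach space $E$, let $\cE(E)$ be the sheaf of smooth $E$-valued maps.

\begin{defi}
A \emph{semi-Fredholm presentation} of $\cG$ over $U$ is an exact sequence
\[
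\cE(E_1)\xrightarrow{\ \varphi\ }\cE(E_0)\longrightarrow\cG|_U\longrightarrow0,
\]
where $E_0,E_1$ are Banach spaces, $\varphi:U\to L(E_1,E_0)$ is smooth, and each $\varphi(x)$ has finite-dimensional cokernel.
\end{defi}

Every finite presentation is of this kind.

\begin{thm}\label{smooth}
Let $\cG$ be an $\cE$-module with an integrable $(0,1)$-connection. If $\cG$ has local semi-Fredholm presentations, then $\Ker\db$ is coherent and $(\Ker\db)\otimes_\cO\cE\to\cG$ is a horizontal isomorphism.
\end{thm}

The connection is not assumed to be continuous or to lift to $E_0$ or $E_1$. The hypothesis is necessary as well as sufficient. Applying the theorem to $\cE/\cJ$ gives the following.

\begin{cor}
Let $E$ be a Banach space and $f:X\to E'$ a smooth map. If the sheaf of ideals $\cJ=\{\langle f,v\rangle: v\in\cE(E)\}$ is stable under $(0,1)$ vector fields, then it is locally generated by finitely many holomorphic functions.
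\end{cor}

\begin{cex}[Fr\'echet spaces]
Let $\cJ\subset\cE_\C$ be the ideal of functions flat at $0$. It is the image of $\cE(E)$ under $\varphi(x)v=v(x)$, where $E$ is the nuclear Fr\'echet space $\cJ(\C)$. The kernel of $\db$ on $\cE/\cJ$ is $\C[[z]]$, concentrated at $0$. It is not coherent.
\end{cex}

We turn to rough connections. Let $\cL^q$ be the sheaf of $(0,q)$-forms with coefficients in $L^\infty_{\rm loc}$. Put $\cL=\cL^0$ and $\cA=\{u\in\cL:\db u\in\cL^1\}$. Then $\cA$ is a sheaf of local rings of continuous functions.

\begin{defi}
Let $\cG$ be a locally finitely presented $\cA$-module. A \emph{bounded integrable connection} on $\cG$ is an additive map $\db:\cG\to\cG\otimes_\cA\cL^1$ satisfying the Leibniz rule and the following condition. Locally there are generators $e=(e_1,\dots,e_p)$, a presentation matrix $\varphi$, and matrices of bounded forms $A,B,C$ such that $\db e=eA$ and, in the sense of distributions,
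\begin{equation}\label{rel}
\db\varphi+A\varphi=\varphi B,\qquad \db A+A\wedge A=\varphi C .
\end{equation}
\end{defi}

For smooth data, \eqref{rel} is the local expression of an integrable connection given in \cite{Pa}.

A \emph{modification} is a proper bimeromorphic holomorphic map $\pi:Y\to U$, with $Y$ smooth unless stated otherwise. The relations \eqref{rel} pull back, so $\pi^*\cG=\cA_Y\otimes\pi^{-1}\cG$ has a bounded integrable connection. Call $\cG_b=\cG\otimes_\cA\cL$ the sheaf of bounded sections. Since $\pi_*\cL_Y=\cL_U$ and $\pi_*$ is exact on $\cE_Y$-modules, we have $\pi_*(\pi^*\cG)_b=\cG_b$. By analogy with functions on singular spaces, a section of $\cG_b$ is \emph{weakly holomorphic} if, locally, it comes from a section of $\Ker\db\subset\pi^*\cG$ on some modification.

\begin{thm}\label{rough}
Let $\cG$ be a locally finitely presented $\cA$-module with a bounded integrable connection, and let $\cF\subset\cG_b$ be its sheaf of weakly holomorphic sections. Every point has a neighbourhood $U$ with the following properties.
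\begin{enumerate}
\item[(a)] There is a modification $\pi:Y\to U$ such that $\cF_Y=\Ker\db\subset\pi^*\cG$ is coherent and $\cF_Y\otimes_\cO\cA_Y\to\pi^*\cG$ is an isomorphism. In particular the same holds for $\cG$ itself outside an analytic subset of $U$ of codimension at least two.
\item[(b)] $\cF|_U=\pi_*\cF_Y$. Thus $\cF$ is coherent on $X$.
\item[(c)] The map $\cF\otimes_\cO\cL\to\cG_b$ is an isomorphism outside an analytic subset of $U$ of codimension at least three.
\end{enumerate}
\end{thm}

In the next three examples $\cG=\cA/(f)$, $\varphi=f$ and $A=C=0$.

\begin{cex}[codimension three is optimal in every class $C^r$]
Let $d\ge5$, and put $h_1=z_1^d-z_3^d$, $h_2=z_2^d-z_3^d$ on $\C^3$. The zeros of $h=(h_1,h_2)$ are the lines through the points $(a,b,1)$ with $a^d=b^d=1$. Let $\chi\in C_c^\infty(\C^2)$ equal $1$ near $(1,1)$ and $0$ near the other points $(a,b)$. Put
\[
u=z_3^{2d-3}\chi(z_1/z_3,z_2/z_3),\qquad f=(h_1,h_2,u).
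\]
Then $\db u=h_1\alpha_1+h_2\alpha_2$ with $\alpha_i=\bar h_i\,\db u/|h|^2$. The coefficients of $\alpha_i$ are smooth off $0$ and homogeneous of degree $d-4$. So all the data are of class $C^{d-5}$.

Suppose that $\cG_b\cong\cF_0\otimes\cL$ near $0$ for some coherent $\cF_0$. Comparing Fitting ideals gives a holomorphic map $F$ with $|F|$ comparable to $|f|$. Then $F$ vanishes on all the lines except the one through $(1,1,1)$, on which it has order $2d-3$. But every polynomial $P$ of degree less than $2d-2$ satisfies the Cayley--Bacharach relation $\sum_{a,b}ab\,P(a,b,1)=0$. Applied to the part of $F$ of degree $2d-3$, this is a contradiction.
\end{cex}

\begin{cex}[codimension two is optimal in (a)]
Let $f=(z_1^3,z_2^3)$ on $\C^2$. The functions $u_\theta=z_1^2z_2^2(-\log|z|)^\theta$, $0<\theta\le1$, satisfy $\db u_\theta=O(|z|^3)$, so they define germs of $\Ker\db$. Integrate against $dz_1dz_2/(z_1z_2)^3$ over $|z_1|=|z_2|=r$. By Stokes' formula, an element of $(f)\cA$ gives a bounded result as $r\to0$. No nontrivial combination of the $u_\theta$ does. Hence $\Ker\db$ is an infinite-dimensional skyscraper, and it cannot replace $\cF$ in (b).
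\end{cex}

\begin{cex}[$L^\infty$ cannot be replaced by $L^q$]
Let $f=(z_2,\gamma(z_1)^N)$ with $\gamma$ smooth. One can choose $B$ with $|B|\le c|\gamma|^{N-1}/(|z_2|+|\gamma|^N)$, which is in $L^q_{\rm loc}$ for $2<q\le2N$. The support of $\cG$ is an arbitrary closed subset of a line, whereas (a) forces it to be analytic.
\end{cex}

We do not decide whether the image of $\Ker\db\subset\cG$ in $\cF$ is always coherent.

\section{The case of ideals up to bounded factors}\label{S2}

\subsection{Dominated families}

We write $\lesssim$ and $\asymp$ for inequality and equality up to constants near the point considered. We use three standard facts.
\begin{itemize}
\item Bounds on a function $u$ and on $\db u$ give interior H\"older bounds of exponent $1/2$.
\item An equation $\db u=v$ between locally bounded forms extends across a nowhere dense analytic set.
\item If $u$ is continuous, a continuous bound on $\db u$ pulls back under holomorphic maps. A continuous bound on $\partial u/\partial\bar z_1$ restricts to every $z_1$-line. Both follow by regularizing $u$.
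\end{itemize}

\begin{defi}
A family $f=(f_i)_{i\in I}$ of continuous functions is \emph{dominated} if $|f|:=\sup_i|f_i|$ is locally bounded and if, locally, $|\db f_i|\le K|f|$ with $K$ independent of $i$.
\end{defi}

Such a family is equicontinuous, and its holomorphic pull-backs are dominated. Norms of families are always suprema over $i$. The next lemma replaces the classical similarity principle.

\begin{lem}\label{div}
Let $f$ be dominated with constant $K$.
\begin{enumerate}
\item[(a)] If $s$ is a coordinate and $f=0$ on $\{s=0\}$, then $f/s$ is dominated with constant $K$.
\item[(b)] On a disc $|s|<R\le1/(8K)$, if $|f|=O(|s|^k)$ with $k\in\mathbb N$, then $|f(s)|\le2(|s|/R)^k\sup|f|$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have $|f|\lesssim|s|^{1/2}$. So $f_i/s$ and $\db(f_i/s)$ are $O(|s|^{-1/2})$, uniformly in $i$. The Cauchy--Pompeiu formula on the $s$-lines shows that $f_i/s$ is uniformly bounded. The inequality then extends across $s=0$.

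(b) The family $F=f/s^k$ is dominated. Each $F_i$ is the sum of a holomorphic function and the Cauchy transform of $\db F_i$, and the latter is at most $2RK\sup|F|$. The maximum principle gives $\sup|F|\le\sup_{|s|=R}|F|+4RK\sup|F|$, first on slightly smaller discs and then in the limit.
\end{proof}

Suppose $f\not\equiv0$ on a connected manifold, and take coordinates $z$ centred at any point. Divide $f(s\zeta)$ by $s$ as often as possible. The process stops, because by (b) the points of infinite order form an open and closed set. So there is an integer $d$, the \emph{order} of $f$, such that $|f|$ is $O(|z|^d)$ but not $o(|z|^d)$. In one variable the zeros are therefore isolated. In general they have measure zero, as one sees on the lines through a point where $f\ne0$.

\subsection{Elimination of one variable}

\begin{lem}\label{elim}
Let $f$ be dominated near $0\in\C^n$, of order $d\ge1$, and let $N=d!$. After permuting the coordinates $z=(z_1,y)$, there are Lipschitz functions $\rho(z)\ge0$ and $a(y)$ and a dominated family $g(y)$, all vanishing at $0$, such that
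\begin{equation}\label{e1}
|f|\lesssim\rho^d,\qquad \rho\asymp|z_1-a(y)|+|g(y)|^{1/N},\qquad|\db a|\lesssim|g|^{1/N}.
\end{equation}
Moreover there is $c>0$ such that, for each $\theta\in(0,1)$,
\begin{equation}\label{e2}
\sup_{|v|\le\theta\rho(x)}|f(x+v)|\ge c\,\theta^{d-1}\rho(x)^d
\end{equation}
for all $x$ in a fixed neighbourhood of $0$ with $\rho(x)$ small enough in terms of $\theta$.
\end{lem}

\begin{proof}
After a dilation and multiplication by a constant, $|f(z)|\le(|z|/2)^d$ for $|z|\le4$. Put
\[
\rho(x)=\max_{|x'|\le4}\big(|f(x')|^{1/d}-|x-x'|\big).
\]
Then $\rho$ is $1$-Lipschitz and $|f(x)|^{1/d}\le\rho(x)\le|x|/2$. A maximizing point satisfies $|x'|\le2|x|$.

\emph{Taylor polynomials at scale $\rho$.} Let $\chi$ be a smooth radial function of integral one supported in the unit ball, and let $\chi_r=r^{-2n}\chi(\cdot/r)$. Put $f_\alpha(x,r)=\partial_z^\alpha(f*\chi_r)(x)$. Since $\chi$ is radial,
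\[
\partial_r\chi_r=\sum_j\partial_{\bar z_j}\big((-2\bar z_j\chi)_r\big).
\]
So $\partial_rf_\alpha$, like $\db_xf_\alpha$, is a convolution involving only $\db f$. If $r\ge\rho(x)$, then $|f|\le(2r)^d$ on $B(x,r)$. Therefore
\begin{equation}\label{e3}
|f_\alpha|+|\db_xf_\alpha|+|\partial_rf_\alpha|\lesssim r^{d-|\alpha|},\qquad|f-f*\chi_r|\lesssim r^{d+1}\qquad(\rho(x)\le r\le1).
\end{equation}
For $|\alpha|\le d$ it follows that $f_\alpha$ extends continuously to the points of this region with $r=0$. For $|\alpha|=d+1$, integration in $r$ gives $|f_\alpha|\lesssim1+|\log r|$.

Put $u_\alpha(x)=f_\alpha(x,\rho(x))$ and $T_x(v)=\sum_{|\alpha|\le d}u_\alpha(x)v^\alpha/\alpha!$. We claim that
\begin{equation}\label{e4}
|f(x+v)-T_x(v)|\lesssim r^{d+1/2},\qquad r=\rho(x)+|v|.
\end{equation}
Indeed $\rho\le r$ on the segment $[x,x+v]$. By the preceding estimates, the derivative of
\[
t\longmapsto\sum_{|\alpha|\le d}f_\alpha(x+tv,r)\,((1-t)v)^\alpha/\alpha!
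\]
is $O(r^{d+1}(1+|\log r|))$. Its values at $0$ and $1$ are $T_x(v)$ and $f(x+v)$, up to $O(r^{d+1})$. This proves \eqref{e4}. In particular $T_0$ is nonzero, homogeneous of degree $d$, and satisfies $|T_0(v)|\le|v|^d/2$.

Take for $x+v$ a maximizing point, so that $|f(x+v)|=r^d$ and $r\le|x|$. As $x\to0$, \eqref{e4} gives
\[
r^d\le\sum_{|\alpha|<d}|u_\alpha(x)|\,r^{|\alpha|}+\big(\tfrac12+o(1)\big)r^d .
\]
Since $r\ge\rho(x)$, this and \eqref{e3} yield
\begin{equation}\label{e5}
\rho\asymp\max_{|\alpha|<d}|u_\alpha|^{1/(d-|\alpha|)} .
\end{equation}
Now \eqref{e2} follows from \eqref{e5}, Cauchy's inequalities for $T_x$, and \eqref{e4}.

\emph{The hypersurface.} For $|\alpha|<d$, the family $u_\alpha$ vanishes on the null set $\{\rho=0\}$. Almost everywhere else,
\[
du_\alpha=\sum_ju_{\alpha+e_j}\,dz_j+O(\rho^{d-|\alpha|}).
\]
So these families are uniformly Lipschitz. Since $T_0\ne0$, some member $w$ of some $u_\beta$ with $|\beta|=d-1$ satisfies $dw=L_x+O(\rho)$, where $L_x$ is complex linear and continuous in $x$, and $L_0\ne0$. We may assume $L_0(e_1)\ne0$. Near $0$ the function $w-L_0$ has small Lipschitz constant. Hence $\{w=0\}$ is a Lipschitz graph $z_1=a(y)$ and $|w|\asymp|z_1-a(y)|$. Put $\tau(y)=\rho(a(y),y)$. Since $|w|\lesssim\rho$ and $\rho$ is Lipschitz, $\rho\asymp|z_1-a|+\tau$.

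Let $v_\alpha(y)=f_\alpha((a(y),y),\tau(y))$ for $|\alpha|<d$. Where $\tau>0$, this is a smooth function composed with a Lipschitz map. The chain rule and \eqref{e3} give
\[
\db v_\alpha=u_{\alpha+e_1}(a(y),y)\,\db a+O(\tau^{d-|\alpha|}).
\]
The member corresponding to $w$ is zero, so $|\db a|\lesssim\tau$ there. Then $|\db v_\alpha|\lesssim\tau^{d-|\alpha|}$.

Both bounds also hold almost everywhere on $\{\tau=0\}$. Indeed, each member of $v_\alpha$ is Lipschitz and vanishes on that set. At the corresponding points of the graph $w$ has the complex linear differential $L_x$, so $a$ is complex differentiable there.

Let $g$ consist of the powers $N/(d-|\alpha|)$ of the members of the $v_\alpha$. By \eqref{e5}, $|g|\asymp\tau^N$, and $g$ is dominated.
\end{proof}

\subsection{Weighted charts}

A \emph{weighted chart} at $x$ consists of holomorphic coordinates $z$ centred at $x$ and exponents $0<\kappa_1\le\dots\le\kappa_n$ in $\mathbb Q\cup\{\infty\}$. Its \emph{gauge} is $\sigma=\sum_{\kappa_i<\infty}|z_i|^{\kappa_i}$. It is \emph{admissible} for $f$ if $|f|\lesssim\sigma$. We order exponents lexicographically. If $\ell$ is a positive integer such that all $m_i=\ell/\kappa_i$ are integers, put
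\[
\Phi(s,\zeta)=(s^{m_1}\zeta_1,\dots,s^{m_n}\zeta_n),\qquad\text{so that}\quad\sigma\circ\Phi=|s|^\ell\sigma(\zeta).
\]

\begin{lem}\label{gauge}
\begin{enumerate}
\item[(a)] Let $\varsigma$ be a gauge whose exponents $\kappa_i$ are at least $1$. Suppose $|z_1-a(y)|+\tau(y)\lesssim\varsigma$ for some functions $a$ and $\tau\ge0$. Then $\kappa_1=1$. There are a holomorphic function $b(y)$ and a gauge $\varsigma'(y)$ with exponents $\kappa_2,\dots,\kappa_n$ such that
\[
\varsigma\asymp|z_1-b|+\varsigma',\qquad|a-b|+\tau\lesssim\varsigma'.
\]
\item[(b)] If $a$ is continuous, $\varsigma$ is a gauge and $|\db a|\lesssim\varsigma$, then $|a-b|\lesssim\varsigma$ for some holomorphic $b$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $t_i$ be the coordinates defining $\varsigma$. Restrict the inequality to the $z_1$-line through their centre. It shows that some $t_i$ of exponent $1$, say $t_1$, has $\partial t_1/\partial z_1\neq0$. The zero set of $t_1$ is a graph $z_1=b(y)$. For $i\ge2$ replace $t_i$ by $t_i(b(y),y)$, which changes it by $O(|t_1|)$. These functions define $\varsigma'$. Setting $z_1=b(y)$ gives the last inequality.

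(b) We may assume $\varsigma\not\equiv0$. Suppose $|a|\lesssim\varsigma^{j/\ell}$ for an integer $0\le j<\ell$. Then $\tilde a=s^{-j}a\circ\Phi$ is locally bounded and $|\db\tilde a|\lesssim|s|$. So $b_j=\tilde a(0,\cdot)$ is holomorphic, and $b_j\circ\Phi=s^jb_j$. The pair $(\tilde a-b_j,s)$ is dominated and vanishes on $s=0$. Lemma \ref{div} gives $|\tilde a-b_j|\lesssim|s|$, that is, $|a-b_j|\lesssim\varsigma^{(j+1)/\ell}$. Repeat with $a-b_j$.
\end{proof}

\begin{prop}\label{centre}
Let $f$ be dominated near $x$, with $f(x)=0$.
\begin{enumerate}
\item[(a)] The exponents of admissible charts have a largest value $\inv_xf$. The corresponding gauge $\sigma$ is unique up to $\asymp$. The values of $\inv$ lie in a well-ordered set depending only on $n$.
\item[(b)] Put $\inv=0$ where $f\ne0$. Near $x$ we have $\inv f\le\inv_xf$, with equality exactly on $\{\sigma=0\}$.
\item[(c)] Take a maximal chart and any $\ell$ as above. The family $F=s^{-\ell}f\circ\Phi$ is dominated. Let $\xi\ne0$, with $\xi_i=0$ whenever $m_i=0$. Then $F$ has no admissible chart at $(0,\xi)$ with exponents at least $(\inv_xf,\infty)$.
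\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $n$. If $f\equiv0$, all exponents are infinite and there is nothing to prove. Otherwise let $d$ be the order at $x$ and apply Lemma \ref{elim}. Let $x_0$ be close to $x$.

Suppose $\rho(x_0)>0$. If $f$ had order at least $d$ at $x_0$, Lemma \ref{div}(b) would bound the left side of \eqref{e2} by $c'\theta^d\rho(x_0)^d$, with $c'$ independent of $x_0$. For a fixed $\theta<c/c'$ this is impossible. So every admissible chart at $x_0$ has $\kappa_1<d$.

Suppose $\rho(x_0)=0$, so that $x_0=(a(y_0),y_0)$ and $g(y_0)=0$. Take an admissible chart at $x_0$ with $\kappa_1\ge d$. Let $\varsigma$ be the gauge with the same coordinates and exponents $\kappa/d$. It is Lipschitz and $|f|\lesssim\varsigma^d$. If $\varsigma(x')<\theta\rho(x')$, then $|f|\le c'\theta^d\rho(x')^d$ on $B(x',\theta\rho(x'))$. For small fixed $\theta$ and $x'$ near $x_0$, this contradicts \eqref{e2}. Hence
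\begin{equation}\label{hull}
\rho\lesssim\varsigma .
\end{equation}
By Lemma \ref{gauge}(a), $\kappa_1=d$ and $\varsigma\asymp|z_1-b|+\varsigma'$, with $|g|\lesssim\varsigma'^N$ and $|a-b|\lesssim\varsigma'$. In particular $\varsigma\asymp|z_1-a|+\varsigma'$ is determined by $\varsigma'$.

Conversely, $|g|\lesssim|y-y_0|^N$, so a maximal chart for $g$ at $y_0$ has exponents at least $N$. Divide them by $N$ and call the resulting gauge $\varsigma'$. Lemma \ref{gauge}(b) gives a holomorphic $b$ with $|a-b|\lesssim\varsigma'$. Then $|f|\lesssim(|z_1-b|+\varsigma')^d$. We conclude that
\[
\inv_{x_0}f=\Big(d,\ \frac dN\inv_{y_0}g\Big).
\]
Now (a) and (b) follow from the induction hypothesis for $g$.

For (c), $F$ is dominated by Lemma \ref{div}. Two maximal charts have comparable gauges, so the change between them lifts to a biholomorphism of the $(s,\zeta)$-spaces along $s=0$ which preserves $\{\sigma(\zeta)=0\}$. We may therefore use the chart just constructed. Write $\zeta=(\zeta_1,\eta)$, and let $\Phi'(s,\eta)$ be the corresponding map for $g$.

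Suppose $F$ has an admissible chart at $(0,\xi)$ with exponents $\tilde\kappa\ge(\inv_xf,\infty)$. Let $\tilde\varsigma$ be the Lipschitz gauge with exponents $\tilde\kappa/d$. Then $|f\circ\Phi|\lesssim(|s|^{m_1}\tilde\varsigma)^d$ and $\rho\circ\Phi\lesssim|s|^{m_1}$. For $s\ne0$ the inverse of $\Phi(s,\cdot)$ has Lipschitz constant $O(|s|^{-m_1})$. So the balls in \eqref{e2} pull back to sets of diameter $O(\theta\rho/|s|^{m_1})=O(\theta)$. The proof of \eqref{hull} now gives $\rho\circ\Phi\lesssim|s|^{m_1}\tilde\varsigma$, that is,
\[
|\zeta_1-\tilde a(s,\eta)|+|G(s,\eta)|^{1/N}\lesssim\tilde\varsigma,\qquad
\tilde a=s^{-m_1}(a-b)\circ\Phi',\quad G=s^{-Nm_1}g\circ\Phi'.
\]
Here $\tilde a$ and $\db\tilde a$ are bounded, so $\tilde a$ is continuous across $s=0$, and $|\tilde a|\lesssim\varsigma'(\eta)$. By Lemma \ref{gauge}(a), $G$ has an admissible chart with exponents at least $(\inv_0g,\infty)$. By induction $\xi_2=\dots=\xi_n=0$. Then $\xi_1=\tilde a(0,0)=0$, a contradiction.
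\end{proof}

\subsection{Principalization}

We use the following form of Hironaka's theorems \cite{Hi,BM}. Over a neighbourhood of a point of a manifold, finitely many modifications, possibly singular, are dominated by one finite sequence of blow-ups with smooth centres. The sequence can be chosen to turn a given nowhere dense analytic set into a normal crossing divisor.

\begin{prop}\label{princ}
Let finitely many dominated families be given near $x$, none identically zero. There is a finite sequence of blow-ups with smooth centres $\pi:Y\to U$, over a neighbourhood of $x$, with the following property. In suitable coordinates $y$ near any point of $Y$, each family satisfies $f\circ\pi=y^\alpha F$, where $\alpha\in\mathbb N^n$, $F$ is dominated and $|F|>0$.
\end{prop}

\begin{proof}
Consider one family $f$. We construct complex orbifolds $V$ whose underlying spaces are modifications of $U$. On each chart of $V$ we shall have $f=hF$, with $h$ holomorphic and $F$ dominated, and changes of charts will multiply $h$ by units. We start with $V=U$ and $h=1$.

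Let $\kappa$ be the maximum of $\inv F$ on the compact fibre over $x$. By Proposition \ref{centre}(b), after shrinking $U$ it is the maximum on $V$. Suppose $\kappa\ne0$. Then $\{\inv F=\kappa\}$ is a closed suborbifold. Fix $\ell$ as above. The ideals
\[
\{u\in\cO:|u|\lesssim\sigma^{j/\ell}\}=\big(z^\alpha:\textstyle\sum m_i\alpha_i\ge j\big)
\]
are independent of all choices, by Proposition \ref{centre}(a) and (b). They define a weighted blow-up of $V$ \cite[\S3]{ATW}. This is an orbifold, proper over $V$. Its charts are the hyperplanes $\{\zeta_i=1\}$ of the $(s,\zeta)$-space, for $m_i>0$, modulo the $m_i$-th roots of unity.

Replace $h$ by $s^\ell h\circ\Phi$ and $F$ by $s^{-\ell}F\circ\Phi$. By homogeneity, near $\{\zeta_i=1\}$ the latter family is a unit times the pull-back of its restriction under a submersion. So Proposition \ref{centre}(c) shows that the new invariant is everywhere less than $\kappa$. By well-ordering, we reach $|F|>0$ after finitely many steps.

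Take the product of the translates of $h$ under a local group. We see that on the underlying space of $V$ a power of $|f|$ is locally comparable to the modulus of a holomorphic function. Hironaka's theorems now give $\pi$ such that $|f\circ\pi|\asymp\prod|y_i|^{\alpha_i}$ with rational $\alpha_i\ge0$, for all the families at once. By Lemma \ref{div}(a) we may divide by $y_i$ as long as $\alpha_i>0$, and the quotient stays bounded. So the $\alpha_i$ are integers, and the proposition follows.
\end{proof}

Since $\pi^{-1}(x)$ is compact, we obtain a \L ojasiewicz inequality. If a holomorphic function $h$ vanishes on the zeros of $f$, then there are an integer $a$ and a finite set $I_0\subset I$ with
\begin{equation}\label{loj}
|h|^a\lesssim\max_{i\in I_0}|f_i| .
\end{equation}

\section{The complete proof of Theorem \ref{smooth}}\label{S3}

The statement is local. We argue by induction on $n$, the case $n=0$ being trivial.

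\subsection{First step: reductions on the presentation}

We use Grothendieck's results on tensor products \cite[Ch.~43, 44, 50]{Tr}. The completed projective tensor product preserves surjections of Fr\'echet spaces. Also $C^\infty(U,W)=C^\infty(U)\hat\otimes W$ for $W$ Fr\'echet, and $L(E,W)=E'\hat\otimes W$ for $E$ Banach and $W$ nuclear Fr\'echet. In particular, smooth maps lift through surjections of Fr\'echet spaces.

We first reduce to $E_0=\C^p$ near a point $x_0$. Every Banach space is a quotient of some $\ell^1(I)$, so we may take $E_1=\ell^1(I)$. Choose a finite-dimensional $V\subset E_0$ such that the induced operator $T(x):E_1\to E_0/V$ is onto at $x_0$. Composition with $T(x_0)$ maps $L(E_1,E_1)$ onto $L(E_1,E_0/V)$. Hence $T(x)=T(x_0)S(x)$, with $S$ smooth and $S(x_0)=1$. Replacing $\varphi$ by $\varphi S^{-1}$ makes $T$ constant. Then $\cG$ is the cokernel of $\cE(\Ker T)\to\cE(V)$.

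From now on
\[
\cG=\cE^p/\cR,\qquad\cR=\varphi\,\cE(E),\qquad\db e=eA,
\]
where $e$ is the row of generators. The submodule $\cR$ is stable under the components of $\db+A$.

\begin{lem}\label{fa}
\begin{enumerate}
\item[(a)] Let $\psi:U\to L(E,\C^p)$ be smooth, with $\psi v\in\cR$ for all $v\in E$. Then, locally uniformly in $x$, the image of the unit ball under $\psi(x)$ lies in a constant multiple of its image under $\varphi(x)$. Moreover $(\psi\circ\pi)\cE_Y(E)\subset(\varphi\circ\pi)\cE_Y(E)$ for every smooth map $\pi:Y\to U$.
\item[(b)] The kernel of a surjection from $\cG$ onto a $\db$-coherent sheaf has local semi-Fredholm presentations.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By a partition of unity, the Fr\'echet space $\{(v,w)\in E\times C^\infty(U,E):\psi v=\varphi w\}$ maps onto $E$. The open mapping theorem gives the first assertion. For the second, lift a smooth map $v(y)$ to $(v(y),w(y,\cdot))$ and evaluate at $\pi(y)$.

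(b) The kernel is $\cN/\cR$, where $\cN\subset\cE^p$ is locally finitely presented by Schanuel's lemma. Let $m:\cE^a\to\cN$ be onto, with finitely generated kernel. By the closed graph theorem, $\varphi$ induces a continuous map from $E$ to the nuclear space $C^\infty(U)^a/\Ker m$. This map lifts, so $\varphi=m\varphi'$ with $\varphi':U\to L(E,\C^a)$ smooth. Then $\varphi'$ and generators of $\Ker m$ present $\cN/\cR$.
\end{proof}

Part (a) applies to the components of $\db\varphi+A\varphi$. Hence, for holomorphic $\pi$, the matrix $\pi^*A$ defines an integrable connection on $\cG_Y:=\cE_Y^p/(\varphi\circ\pi)\cE_Y(E)$.

\subsection{Second step: the sheaf on a modification}

Let $\Lambda^j\varphi$ be the family of all $j\times j$ minors of the matrices $(\varphi v_1,\dots,\varphi v_j)$ with $\|v_i\|\le1$. It is dominated, by the Leibniz rule and Lemma \ref{fa}(a). Apply Proposition \ref{princ} to those of these families which are not identically zero. We claim that $\cG_Y$ is $\db$-coherent.

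By Theorem \ref{pali} it is enough to show that its relation module, again written $\cR$, is locally free of finite rank. We prove this by induction on $p$. We use only that $\cR$ is stable under some $\db+A$, and that each $|\Lambda^j\varphi|$ is zero or comparable to the modulus of a monomial.

We may assume $\varphi\not\equiv0$. Suppose $\varphi$ vanishes on $\{y_1=0\}$. The components of the elements of $\cR$ generate an ideal which vanishes there and is stable under $\partial/\partial\bar y_1$. So all $\partial^k\varphi/\partial\bar y_1^k$ vanish on $\{y_1=0\}$. By Taylor's formula $\varphi/y_1$ is smooth, and $y_1^{-1}\cR$ is again stable.

After finitely many such divisions, $\varphi$ is nonzero at the point considered. A change of basis then gives $\cR=\cE\oplus\cR'$, where $\cR'\subset\cE^{p-1}$ is the image of the last $p-1$ rows $\varphi'$ of $\varphi$. The module $\cR'$ is stable for the lower right block of $A$. Column operations show that $|\Lambda^{j-1}\varphi'|\asymp|\Lambda^j\varphi|$. The induction hypothesis proves the claim.

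\subsection{Third step: sheaves supported in a hyperplane}

\begin{lem}\label{hyp}
Let $h=z_n$ and $H=\{h=0\}$. Theorem \ref{smooth} holds when $\cG$ is supported in $H$.
\end{lem}

\begin{proof}
Suppose first that $h^N\cG=0$. The theorems of Taylor and Borel give
\[
\cE/(h^N,\bar h)=\cE_H[h]/(h^N),\qquad\cE/(h^N)=\big(\cE_H[h]/(h^N)\big)[[\bar h]].
\]
Hence $\cG_0=\cG/\bar h\cG$ has a semi-Fredholm presentation $\cE_H(E^N)\to\cE_H^{pN}$. Let $\nabla_1,\dots,\nabla_n$ be the commuting components of $\db$. The first $n-1$ of them induce an integrable connection on $\cG_0$. By induction on the dimension, $\cG_0=\cF\otimes_{\cO_H}\cE_H$ with $\cF$ coherent. Multiplication by $h$ is horizontal, so it makes $\cF$ a coherent $\cO/(h^N)$-module. Using a finite presentation of $\cF$ over $\cO_H$ we get $\cF\otimes_\cO\cE=\cG_0[[\bar h]]$.

The map
\[
\cG\longrightarrow\cG_0[[\bar h]],\qquad u\longmapsto\sum_j[\nabla_n^ju]\,\bar h^j/j!,
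\]
is $\cE$-linear, horizontal, and bijective modulo $\bar h$. It is onto by Nakayama's lemma. Its kernel is of finite type, because the source is of finite type and the target is finitely presented. The kernel equals its product with $\bar h$, because $\bar h$ is injective on the target. So it vanishes, again by Nakayama's lemma.

It remains to show that some power of $h$ always kills $\cG$ locally. Let $\cJ$ be the zeroth Fitting ideal of $\cG$, which annihilates $\cG$. Choose $a$ as in \eqref{loj} for the family $\Lambda^p\varphi$. The first case applies to $\cG/h^{a+1}\cG$, so $\cJ+(h^{a+1})=\cI\cE$ for a coherent ideal $\cI$. By \eqref{loj}, $|h^a|$ is bounded by a constant times the norm of a system of generators of $\cI$. This implies that $h^a$ is integral over $\cI$ \cite{LT}. So for some $k$,
\[
h^{ak}\in\sum_{j=1}^k\cI^jh^{a(k-j)}\subset\cJ+(h^{ak+1}).
\]
Therefore $h^{ak}\in\cJ$ near the point considered.
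\end{proof}

\subsection{Fourth step: descent and end of the proof}

By the second step, it is enough to prove the following. If $\pi:Y\to U$ is one blow-up with smooth centre and $\cG_Y=\cM\otimes\cE_Y$ with $\cM$ coherent, then $\cG$ is $\db$-coherent. We work on a small polydisc in which the centre lies in $H=\{h=0\}$, $h=z_n$. The sheaf $\cP=\pi_*\cM$ is coherent by Grauert's theorem. Let $p_1,\dots,p_k$ generate it. Off $H$ we have $\cG=\cP\otimes\cE$. We extend this identification to a horizontal map $\lambda:\cG\to\cP\otimes\cE$, by a smooth version of formal gluing along $H$.

\emph{The map to all orders along $H$.} By Lemma \ref{hyp}, $\cG/h^N\cG=\cF_N\otimes\cE$, where $\cF_N$ is coherent and $\cF_N=\cF_{N+1}/h^N\cF_{N+1}$. Pull-back gives compatible maps $\cF_N\to\pi_*(\cM/h^N\cM)$.

The kernels and cokernels of $\cP/h^N\cP\to\pi_*(\cM/h^N\cM)$ are killed by the transition maps of a fixed length. Indeed, for large $N$ the sheaves $h^N\cM$ are isomorphic to one coherent sheaf $\cM'$, with transition maps $h$, and the $h$-power torsion of $R^1\pi_*\cM'$ has bounded exponent. So our maps lift to compatible maps $\cF_N\to\cP/h^N\cP$. We obtain compatible horizontal maps $\lambda_N:\cG\to(\cP/h^N\cP)\otimes\cE$.

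By Borel summation there are sections $t_i$ of $\cP\otimes\cE$ with $t_i\equiv\lambda_N(e_i)$ modulo $h^N$ for all $N$. On $Y$, the difference $\delta_i=e_i-\pi^*t_i$ lies in $h^N\cG_Y$ for all $N$.

\emph{The flat correction.} Locally on $Y$, present $\cM$ by a holomorphic matrix $m$ and represent $\delta_i$ by a vector $u$. On a fixed open set, $u\equiv mv_N$ modulo $h^N$ for every $N$. By flatness, the $h$-power torsion of $\cG_Y$ is killed by a fixed power $h^c$. So an element of the image of $m$ which is divisible by $h^N$ lies in $h^{N-c}\operatorname{Im}m$. We may therefore arrange that $v_{N+1}\equiv v_N$ modulo $h^{N-c}$. Borel summation gives $v$ such that $u-mv$ is flat along $\pi^{-1}(H)$.

A power of $h$ maps $\cM$ into $\sum\cO_Yp_j$, and flat functions remain flat after division by $h$. Using a partition of unity we get $\delta_i=\sum_ja_{ij}p_j$, with $a_{ij}$ flat along $\pi^{-1}(H)$. The derivatives of $\pi^{-1}$ off $H$ grow at most like powers of $1/|h|$. So the $a_{ij}$ descend to smooth functions on $U$, flat along $H$.

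Replace $t_i$ by $t_i+\sum_ja_{ij}p_j$. The congruences still hold, and now $t_i=e_i$ off $H$. For a local section $r$ of $\cR$, the section $\sum r_it_i$ vanishes off $H$ and is divisible by every power of $h$. The same is true of the components of $\db t-tA$. By Malgrange's theorem \cite[Ch.~VI]{Ma}, a section of $\cP\otimes\cE$ whose Taylor expansion vanishes at every point is zero. So $e_i\mapsto t_i$ defines the required horizontal map $\lambda$.

The cokernel of $\lambda$ is finitely presented and supported in $H$. It is $\db$-coherent by Lemma \ref{hyp}, and hence so is the image of $\lambda$. The kernel is $\db$-coherent by Lemmas \ref{fa}(b) and \ref{hyp}. Thus $\cG$ is an extension of two $\db$-coherent sheaves. This proves Theorem \ref{smooth}.\hfill$\Box$

\section{The proof of Theorem \ref{rough} on bounded connections}\label{S4}

\subsection{First step: the normal form on a modification}

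By \eqref{rel}, the minors of $\varphi$ of each size form a dominated family. Take $\pi$ from Proposition \ref{princ} and work near a point of $Y$. Each nonzero determinantal ideal of $\varphi$ in the local ring $\cA_y$ is generated by a monomial. So one entry is a unit times a monomial and divides all the others. Clear its row and column and repeat. This makes $\varphi$ diagonal, with monomial or zero entries.

Delete the zero columns. The relations \eqref{rel} persist, and $\varphi$ is now holomorphic and generically injective. Differentiate \eqref{rel} where $\varphi$ is injective, and extend across the remaining divisor. We get
\begin{equation}\label{bianchi}
\db B+B\wedge B=C\varphi,\qquad\db C=C\wedge A-B\wedge C .
\end{equation}

We now remove $C$, and then $A$ and $B$, by an iteration of the kind used in \cite{We,Pa}. On the unit ball, a bounded closed $(0,q)$-form with $q\ge1$ has a primitive with a sup norm estimate. See \cite{HL}; the measurable case follows by dilation, regularization and weak limits. Applying this twice, for bounded $u$ with bounded $\db u$ we find $\eta$ with
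\begin{equation}\label{sup}
\|\eta\|\le c(\|u\|+\|\db u\|),\qquad\|u+\db\eta\|\le c\|\db u\| .
\end{equation}
After a dilation, $A,B,C$ are as small as we like on the unit ball, and $\varphi$ stays bounded.

Apply \eqref{sup} to $u=C$ and put
\[
A'=A+\varphi\eta,\qquad B'=B+\eta\varphi,\qquad C'=C+\db\eta+B\wedge\eta+\eta\wedge A+\eta\wedge\varphi\eta .
\]
These matrices describe the same connection and satisfy \eqref{rel}, hence \eqref{bianchi}. Moreover
\[
\|A'-A\|+\|B'-B\|\le c\|C\|,\qquad\|C'\|\le c(\|A\|+\|B\|+\|C\|)\|C\| .
\]
The iteration converges uniformly. In the limit $\db A+A\wedge A=0$ and $\db B+B\wedge B=0$, with $A$ and $B$ still small.

Next apply \eqref{sup} to $u=A$. The gauge transformation $1+\eta$ replaces $A$ by the flat matrix $(1+\eta)^{-1}(A+\db\eta+A\eta)$, whose norm is at most $c\|A\|^2$. The product of the successive transformations converges uniformly to an invertible $G$ with $\db G+AG=0$. In the same way we find an invertible $G'$ with $\db G'+BG'=0$. Both have entries in $\cA$.

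The generators $eG$ are killed by $\db$, and their relation matrix $G^{-1}\varphi G'$ is holomorphic. Its determinantal ideals over $\cO$ are generated by the same monomials as before, since bounded meromorphic functions are holomorphic. Diagonalizing once more, over $\cO$, we obtain locally
\begin{equation}\label{nf}
\pi^*\cG\cong\bigoplus_i\cA/\mu_i\cA
\end{equation}
with the standard connection, where each $\mu_i$ is a monomial or zero.

Let $\mu$ be a monomial, and suppose $\db u=\mu w$ with $w$ bounded. Then $w$ is closed off $\{\mu=0\}$, hence everywhere. So $w=\db v$ locally with $v\in\cA$, and $u-\mu v$ is holomorphic. Also $\cO\cap\mu\cL=\mu\cO$. Therefore $\cF_Y=\bigoplus\cO/\mu_i\cO$ locally, and $\cF_Y$ injects into $(\pi^*\cG)_b$. This proves (a), because a modification of a manifold is an isomorphism outside an analytic subset $\Sigma\subset U$ of codimension at least two.

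\subsection{Second step: coherence}

Let $\tau:Y'\to Y$ be a further modification. The form \eqref{nf} persists, so the kernel of $\db$ on $Y'$ is $\tau^*\cF_Y$. Since $\tau_*\cO=\cO$ and $R^1\tau_*\cO=0$ \cite{Hi}, we have $\tau_*\tau^*\cF_Y=\cF_Y$. Any two modifications are locally dominated by a third. Hence $\cF=\pi_*\cF_Y$, which is coherent by Grauert's theorem. This proves (b).

\subsection{Third step: descent in codimension two}

The next lemma uses Laufer's computation sequences \cite{La}.

\begin{lem}\label{gen}
Let $\fm$ be the ideal of $x\in U$, and let $Z$ be the subspace defined by $\fm\cO_Y$. Suppose $Z$ is isomorphic to a one-dimensional fibre of a sequence of point blow-ups of a smooth surface. Let $\cM$ be coherent near $Z$, with globally generated restriction to each reduced irreducible component of $Z$. Then $(R^1\pi_*\cM)_x=0$, and $(\pi_*\cM)_x$ generates $\cM$ along $Z$.
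\end{lem}

\begin{proof}
Regard $Z$ as a divisor on that surface. Its components are projective lines, $\chi(\cO_Z)=1$, and $H^1(\cO_D)=0$ for $0<D\le Z$.

Let $0<D<Z$ with $\chi(\cO_D)=1$. Then $D\cdot(Z-D)=\chi(\cO_{Z-D})\ge1$, so some component $\Gamma\le Z-D$ has $D\cdot\Gamma\ge1$. Since $1\le\chi(\cO_{D+\Gamma})=2-D\cdot\Gamma$, both inequalities are equalities. The kernel of $\cM|_{D+\Gamma}\to\cM|_D$ is then a quotient of $\cM|_\Gamma(-1)$, so its $H^1$ vanishes. Starting from any component, we can thus lift its sections to $Z$. Hence $\cM|_Z$ is globally generated.

Each $\fm^j\cM/\fm^{j+1}\cM$ is therefore a quotient of a sum of copies of $\cO_Z$, and has no $H^1$. By the theorem on formal functions \cite{BS}, both $R^1\pi_*\cM$ and $R^1\pi_*(\fm\cM)$ vanish at $x$. So the sections of $\cM|_Z$ extend to a neighbourhood of $Z$.
\end{proof}

Let $S\subset\Sigma$ be the image of the supports of the kernel and cokernel of $\pi^*\cF\to\cF_Y$. It is analytic. Off $S$ we have
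\[
\cF\otimes\cL=\pi_*(\pi^*\cF\otimes\cL_Y)=\pi_*(\cF_Y\otimes\cL_Y)=\cG_b .
\]
Suppose $S$ has a component of codimension two. Near a general point of it, $S=\Sigma=\{z_1=z_2=0\}$. By Sard's theorem, the inverse image of a general slice $(z_3,\dots,z_n)=\mathrm{const}$ is a smooth surface. The fibre over a general point of $S$ has dimension one. So this surface is a modification of the slice, hence a sequence of point blow-ups. Lemma \ref{gen} therefore applies at some $x\in S$. We shall show that $x\notin S$.

Return to a presentation $(e,\varphi)$ on $U$. After splitting off an identity block we may assume $\varphi(x)=0$. Then $\cF_Y$ has fibre dimension $p$ along $Z$. Near a point of $Z$, any $p$ generators $s$ of $\cF_Y$ give an exact sequence
\[
0\to\cO^r\xrightarrow{\ \nu\ }\cO^p\xrightarrow{\ s\ }\cF_Y\to0,
\]
with $\nu$ vanishing at the points of $Z$. Write $e=sg$ and $g\varphi=\nu k$ with matrices over $\cA_Y$. Here $g$ is invertible and $k$ is surjective. From $\db e=eA$ and \eqref{rel} we get, for some bounded $\beta$,
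\[
\db g=g\,\pi^*A+\nu\beta,\qquad\db k=k\,\pi^*B+\beta\varphi .
\]
Choose coordinates in which a component $\Gamma$ of $Z$ is the $y_1$-axis. Then
\[
|\partial g/\partial\bar y_1|+|\partial k/\partial\bar y_1|\lesssim|\partial\pi/\partial y_1|+|\nu|+|\varphi\circ\pi| .
\]
The right side is continuous and vanishes on $\Gamma$. So $g$ and $k$ are holomorphic on $\Gamma$.

It follows that $e$ is a holomorphic frame of $\cF_Y|_\Gamma$ for every $\Gamma$. By Lemma \ref{gen} we can choose $p$ sections $s$ of $\cF_Y$ near $Z$ which form a basis at one point of $Z$. Their matrix in the frame $e$ is holomorphic on each component, hence constant on the connected set $Z$. So they generate $\cF_Y$ near $Z$.

Let $\cN$ be the kernel of $s:\cO_Y^p\to\cF_Y$. It is locally free. For these generators the matrix $g$ is determined up to a term $\nu b$, which changes $k$ by $b\varphi$. As $\varphi$ vanishes on $Z$, the local matrices $k$ define a holomorphic surjection from a trivial bundle onto $\cN|_\Gamma$.

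Apply Lemma \ref{gen} to $\cN$. Near $x$ we obtain $\cF=\cO^p/\pi_*\cN$, and $\pi_*\cN$ generates $\cN$. Thus $\pi^*\cF\to\cF_Y$ is an isomorphism near $Z$, so $x\notin S$. This contradiction shows that $S$ has codimension at least three, and completes the proof of Theorem \ref{rough}.\hfill$\Box$

\begin{thebibliography}{McQ}\small
\bibitem[ATW]{ATW} D. Abramovich, M. Temkin, J. W\l odarczyk, \emph{Functorial embedded resolution via weighted blowings up}, Algebra Number Theory 18 (2024); arXiv:1906.07106.
\bibitem[BS]{BS} C. B\u anic\u a, O. St\u an\u a\c sil\u a, \emph{Algebraic methods in the global theory of complex spaces}, Wiley, 1976.
\bibitem[BM]{BM} E. Bierstone, P. Milman, \emph{Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant}, Invent. Math. 128 (1997).
\bibitem[BSW]{BSW} J.-M. Bismut, S. Shen, Z. Wei, \emph{Coherent sheaves, superconnections, and Riemann--Roch--Grothendieck}, Birkh\"auser, 2023.
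\bibitem[Bl]{Bl} J. Block, \emph{Duality and equivalence of module categories in noncommutative geometry I}, arXiv:math/0509284.
\bibitem[BR]{BR} A. Bondal, A. Rosly, \emph{Coherent sheaves, Chern classes, and superconnections on compact complex-analytic manifolds}, Izv. Math. 87 (2023), 439--468.
\bibitem[CHL]{CHL} J. Chuang, J. Holstein, A. Lazarev, \emph{Maurer--Cartan moduli and theorems of Riemann--Hilbert type}, Appl. Categ. Structures 29 (2021).
\bibitem[GR]{GR} X. Gong, J.-P. Rosay, \emph{Differential inequalities of continuous functions and removing singularities of Rado type for $J$-holomorphic maps}, arXiv:0708.1726.
\bibitem[HL]{HL} G. Henkin, J. Leiterer, \emph{Theory of functions on complex manifolds}, Birkh\"auser, 1984.
\bibitem[Hi]{Hi} H. Hironaka, \emph{Flattening theorem in complex-analytic geometry}, Amer. J. Math. 97 (1975).
\bibitem[KM]{KM} J.-L. Koszul, B. Malgrange, \emph{Sur certaines structures fibr\'ees complexes}, Arch. Math. 9 (1958).
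\bibitem[La]{La} H. Laufer, \emph{On rational singularities}, Amer. J. Math. 94 (1972).
\bibitem[LT]{LT} M. Lejeune-Jalabert, B. Teissier, \emph{Cl\^oture int\'egrale des id\'eaux et \'equisingularit\'e}, Ann. Fac. Sci. Toulouse 17 (2008).
\bibitem[Ma]{Ma} B. Malgrange, \emph{Ideals of differentiable functions}, Oxford University Press, 1966.
\bibitem[McQ]{McQ} M. McQuillan, \emph{Very functorial, very fast, and very easy resolution of singularities}, Geom. Funct. Anal. 30 (2020).
\bibitem[Pa]{Pa} N. Pali, \emph{Faisceaux $\db$-coh\'erents sur les vari\'et\'es complexes}, Math. Ann. 336 (2006); arXiv:math/0305422. See also arXiv:math/0301146.
\bibitem[Tr]{Tr} F. Tr\`eves, \emph{Topological vector spaces, distributions and kernels}, Academic Press, 1967.
\bibitem[We]{We} S. Webster, \emph{A new proof of the Newlander--Nirenberg theorem}, Math. Z. 201 (1989).
\bibitem[Ze]{Ze} Q. Zeng, \emph{Superconnections, descent, and monodromy on transversely holomorphic foliations}, arXiv:2609.04796.
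\end{thebibliography}
\end{document}
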